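\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[The range of the $1/N$-expansion]{On the range of validity of the
$1/N$-expansion for Dirichlet eigenvalues of regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Berghaus, Georgiev, Monien and Radchenko expanded in powers of $1/N$ the
Dirichlet eigenvalue of the regular $N$-gon that tends to a fixed radial
eigenvalue of the disk. We make the expansion uniform in the eigenvalue and
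determine how far into the spectrum it reaches. For an eigenvalue $j^2$ of the
disk with angular momentum $\ell$ we bound the error at every order, with the
optimal power of $j$, whenever $N>\ell+j$. In this range the expansion can be
rearranged into a factorial series that converges to the exact eigenvalue. The
threshold for its convergence is $N=\ell+j-1.8557\ldots j^{1/3}+o(1)$.
\end{abstract}
\maketitle

\section{Introduction}
For a bounded planar domain $\Omega$, write
$\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ for the eigenvalues of the problem
\[\Delta u+\lambda u=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0.\]
For the unit disk $\DD$ these are the numbers $j_{\ell,m}^2$, $\ell\ge0$,
$m\ge1$, where $j_{\ell,m}$ is the $m$-th positive zero of the Bessel function
$J_\ell$. We compare them with the eigenvalues of the regular $N$-gon $\Pp_N$ of
area $\pi$, allowing the eigenvalue to grow with $N$.

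For a fixed eigenvalue, the first terms of an expansion in $1/N$ were found by
Molinari~\cite{Mo}, Grinfeld and Strang~\cite{GS}, Boady~\cite{Bo} and,
numerically, Jones~\cite{Jo}, who also asked for an exact expression behind the
series. Berghaus, Georgiev, Monien and Radchenko \cite[Theorem~1]{BGMR} proved
that for each fixed radial eigenvalue $\lambda=\lambda_k(\DD)=j_{0,m}^2$ one has
\begin{equation}\label{eq:bgmr}
\frac{\lambda_k(\Pp_N)}{\lambda}\sim1+\sum_{n\ge3}\frac{C_n(\lambda)}{N^n}
=1+\frac{4\zeta(3)}{N^3}+\frac{(12-2\lambda)\zeta(5)}{N^5}+\dots,
\end{equation}
where the coefficients of the polynomial $C_n$ are rational combinations of
multiple zeta values of weight $n$. Since then, Dahne, G\'omez-Serrano and
Pech-Alberich~\cite{DGP} have made the error after the term $N^{-5}$ effective
for $k=1$, and Deng, Luo and Xie \cite[Proposition~8.1]{DLX} have expanded each
fixed non-radial eigenvalue through order $N^{-8}$. These results do not address
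the dependence on the eigenvalue.

Eigenvalues of different symmetry types can cross, so we label them by type. Let
$\lambda_{\ell,m}(\Pp_N)$ be the $m$-th eigenvalue of $\Pp_N$ on the functions
with $u(e^{2\pi i/N}z)=e^{2\pi i\ell/N}u(z)$. For $\ell=0$ we also require
invariance under the reflections of $\Pp_N$. If $\lambda_k(\DD)=j_{\ell,m}^2$ is
fixed, then $\lambda_k(\Pp_N)=\lambda_{\ell,m}(\Pp_N)$ for large $N$. Indeed,
the spectra converge, the $j_{\ell,m}$ are distinct \cite[\S15.28]{Wa}, and
$u,\bar u$ are independent for $0<2\ell<N$. Throughout the paper
\[j=j_{\ell,m},\qquad\lambda=j^2.\]
Recall that $j>\max(\ell,2)$. Our first result is a uniform version
of~\eqref{eq:bgmr}.

\begin{theorem}\label{thm:1}
There are an absolute constant $A$ and polynomials $C_n(X,Y)$, $n\ge3$, of total
degree at most $(n-3)/2$, such that
\begin{equation}\label{eq:uniform}
\bigg|\frac{\lambda_{\ell,m}(\Pp_N)}{\lambda}-1
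-\sum_{3\le r<n}\frac{C_r(\lambda,\ell^2)}{N^r}\bigg|
\le A^n\,\frac{(j+n)^{n-3}}{N^n}
\end{equation}
for all $\ell\ge0$, $m\ge1$, $n\ge3$ and all integers $N>\ell+j$.
\end{theorem}

The polynomials $C_n(X,0)$ are those of~\eqref{eq:bgmr}, since they agree at
every $j_{0,m}^2$. The bound on their degree was observed experimentally
in~\cite{BJMR}. When $j$ is comparable to $N$, infinitely many terms have the
same order of magnitude, and they combine as follows.

\begin{theorem}\label{thm:2}
As $N\to\infty$, uniformly in all $(\ell,m)$ with $\ell+j<N$,
\[\frac{\lambda_{\ell,m}(\Pp_N)}{\lambda}=1+\frac{\Phi(j/N,\ell/N)+o(1)}{N^3},
\qquad
\Phi(\omega,\beta)=2\sum_{k\in\mathbb Z\smallsetminus\{0\}}
\frac{\sqrt{(k+\beta)^2-\omega^2}}{k^4}.\]
The terms of degree $2r$ in $C_{2r+3}(\omega^2,\beta^2)$ are the terms of degree
$2r$ in the Taylor series of $\Phi$.
\end{theorem}

Thus the leading coefficient of $C_{2r+3}(X,0)$ is
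$4(-1)^r\binom{1/2}{r}\zeta(2r+3)$, in agreement with \cite[Table~1]{BGMR}. It
is negative for $r\ge1$. If $\ell=0$ and $j/N\to\omega\in(0,1)$, then $N^3$
times the left side of~\eqref{eq:uniform} therefore has a nonzero limit. Hence
the power of $j$ in Theorem~\ref{thm:1} is optimal for every $n$.

Although no fixed truncation is accurate to $o(N^{-3})$ in this regime, the full
series still gives the eigenvalue exactly, up to a sharp threshold. Write
$C_n=C_n(\lambda,\ell^2)$ and $C_1=C_2=0$. Let
$(z)_n=z(z+1)\cdots(z+n-1)=\sum_r\genfrac[]{0pt}{}{n}{r}z^r$, and put
\[D_n=\sum_{r}\genfrac[]{0pt}{}{n}{r}C_{r+1},\qquad
B(t)=\sum_{n\ge3}\frac{C_nt^{n-1}}{(n-1)!},\qquad
N_*=\ell+j-a_1j^{1/3}.\]
Here $a_1=1.8557\ldots$, and $-2^{1/3}a_1$ is the first zero of the Airy function.

\begin{theorem}\label{thm:3}
{\rm(i)} The function $B$ is entire, and for every integer $N>\ell+j$
\begin{equation}\label{eq:exact}
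\frac{\lambda_{\ell,m}(\Pp_N)}{\lambda}
=1+\sum_{n\ge2}\frac{D_n}{N(N+1)\cdots(N+n)}
=1+\int_0^\infty e^{-Nt}B(t)\,dt,
\end{equation}
with absolute convergence. For the first eigenvalue this covers every $N\ge3$.

{\rm(ii)} Let $\delta>0$. For all but finitely many $(\ell,m)$, identity
\eqref{eq:exact} holds for every integer $N\ge N_*+\delta$, while the series and
the integral both diverge for $0<N\le N_*-\delta$.
\end{theorem}

The threshold is the first value of $N$, coming down from infinity, at which
$j^2$ meets another eigenvalue of the disk of the same symmetry type, namely
$j_{N-\ell,1}^2$. For $X\ge\ell$ the function $J_\ell$ has
$\frac1\pi(\sqrt{X^2-\ell^2}-\ell\arccos\frac\ell X)+O(1)$ zeros in $(0,X)$.
Summing over $\ell$, we see that \eqref{eq:exact} gives
$(\frac2\pi-\frac12+o(1))N^2$ eigenvalues of $\Pp_N$, counted with multiplicity,
and no more.

Theorems~\ref{thm:1} and~\ref{thm:2} are proved by cutting the polygon into a
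disk and a thin boundary layer. The function $\Phi$ is what Rayleigh's formula
for nearly circular membranes \cite[\S\S209--211]{Ra} formally predicts. For
Theorem~\ref{thm:3} we transplant the problem to the disk by the
Schwarz--Christoffel map, as in \cite{Mo,BGMR,DLX}, and use the fact that the
resulting operator at complex $N$ is dominated by the one at $\re N$. The passage
from Laplace integrals to factorial series is classical~\cite{No}, and so is the
idea that level crossings limit perturbation series~\cite{BW}. We make no claim
about the arithmetic of the coefficients beyond what is proved in~\cite{BGMR},
nor about the best dependence on $n$ in~\eqref{eq:uniform}.

\section{Continued fractions and the boundary layer}
We begin with a form of the \'Sleszy\'nski--Pringsheim estimate.

\begin{lemma}\label{lem:cf}
Let $p\in\CC$, and let $c_1,\dots,c_d$ be nonzero with $|c_r|\ge|p|$. Put
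$g^{(0)}=0$ and
\[g^{(d)}=\frac{p^2}{2c_1-{}}\ \frac{p^2}{2c_2-{}}\cdots\frac{p^2}{2c_d}.\]
Then $|g^{(d)}-g^{(d-1)}|\le\frac{|p|}{d(d+1)}\prod_{r=1}^d|p/c_r|$. In
particular $|g^{(d)}|\le|p|$.
\end{lemma}
\begin{proof}
The denominators satisfy $B_0=1$, $B_1=2c_1$, $B_r=2c_rB_{r-1}-p^2B_{r-2}$. By
induction $|B_r/B_{r-1}|\ge\frac{r+1}{r}|c_r|$. Now use
$g^{(d)}-g^{(d-1)}=p^{2d}/(B_dB_{d-1})$.
\end{proof}

Let $N>\ell+j$ be an integer and set $\eps=1/N$, $\omega=j/N$, $\beta=\ell/N$.
Then $(\omega,\beta)$ lies in the triangle
$\mathcal D=\{0\le\beta\le\omega,\ \beta+\omega\le1\}$. For $k\ne0$ put
\[\nu_k=|k|N+\ell\sgn k,\qquad b_k=|k|+\beta\sgn k,\qquad
s_k=\sqrt{b_k^2-\omega^2}\ge0.\]
Rescale the polygon to have inradius $e^\eps$. Write its eigenvalue with label
$(\ell,m)$ as $x^2$, where $x=je^{-\eps\tau}$. Comparing areas gives
\begin{equation}\label{eq:tau}
\frac{\lambda_{\ell,m}(\Pp_N)}{\lambda}
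=e^{2\eps(1-\tau)}\frac{\tan\pi\eps}{\pi\eps}.
\end{equation}
In the coordinates $z=e^{\eps(s+i\theta)}$, after a rotation, the part of the
polygon outside $\overline\DD$ is $0<s<h(\theta)$, where $h$ is $2\pi$-periodic and
\[h(\theta)=1-\eps^{-1}\log\cos\eps\theta=1+\tfrac12\eps\theta^2+O(\eps^3),
\qquad|\theta|\le\pi.\]
Since $j_{\nu_k,1}>\nu_k>j$, the $m$-th eigenvalue of $\DD$ in our symmetry class
is $j^2$. Comparison with the inscribed and circumscribed disks gives
\begin{equation}\label{eq:apriori}
1\le\tau\le h(\pi)=1+O(\eps).
\end{equation}

Let $y$ solve $y''+(\omega^2e^{-2\eps t}-\beta^2)y=0$ with $y(0)=0$, $y'(0)=1$.
Then $v(s)=y(\tau-s)$ is a multiple of $J_\ell(xe^{\eps s})$. For $\eps=0$ we
have $y(t)=\sin(\xi t)/\xi$ with $\xi^2=\omega^2-\beta^2\in[0,1]$, so
$y(\tau)\ne0$ for large $N$. For $H^1$ functions on the layer that are
$2\pi$-periodic in $\theta$, let $U_k$ denote the Fourier coefficients of
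$U(0,\cdot)$, and define
\begin{align*}
q(U,W)={}&\frac1{2\pi}\int_{-\pi}^{\pi}\!\int_0^{h}
\Big(U_s\overline W_s+(U_\theta+i\beta U)(\overline W_\theta-i\beta\overline W)
-\omega^2e^{2\eps(s-\tau)}U\overline W\Big)ds\,d\theta\\
&-\frac{y'(\tau)}{y(\tau)}U_0\overline W_0
+\sum_{k\ne0}(b_k-\gamma_k)U_k\overline W_k .
\end{align*}
Here $\gamma$ belongs to the Banach space $\mathcal B$ of bounded sequences
$(\gamma_k)_{k\ne0}$. Let $\Hh$ be the subspace of functions vanishing on $s=h$.
A \emph{null vector} is a nonzero $U\in\Hh$ with $q(U,\Hh)=0$.

Write the eigenfunction as $e^{i\beta\theta}U$. Inside the inscribed disk the
$k$-th Fourier coefficient of $U$ is a multiple of $v$ for $k=0$, and of
$J_{\nu_k}(xe^{\eps s})$ otherwise. By Green's formula and
$xJ_\nu'=\nu J_\nu-xJ_{\nu+1}$, the function $U$ is a null vector for $\gamma=g$,
where, by \cite[(10.10.1)]{DLMF},
\begin{equation}\label{eq:g}
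g_k=\eps x\frac{J_{\nu_k+1}(x)}{J_{\nu_k}(x)}
=\frac{p^2}{2(b_k+\eps)-{}}\ \frac{p^2}{2(b_k+2\eps)-{}}\cdots,
\qquad p=\omega e^{-\eps\tau}.
\end{equation}

We now treat $\eps,\omega,\beta,\gamma,\tau$ as independent variables. The
substitution $s=th(\theta)$, $0<t<1$, turns $q$ into a bounded form on the $H^1$
space of a fixed cylinder. For small $|\eps|$ this form depends holomorphically
on all the variables, because $\eps\mapsto h$ is holomorphic with values in the
Lipschitz functions. Let $Z\subset\CC^3\times\mathcal B$ be the compact set of
points $(0,\omega,\beta,(b_k-s_k)_k)$ with $(\omega,\beta)\in\mathcal D$.

\begin{proposition}\label{prop:layer}
There is a holomorphic function $T(\eps,\omega,\beta,\gamma)$ near $Z$, equal to
$1$ for $\eps=0$, such that for $\tau$ in a fixed disk about $1$ the form $q$ has
a null vector if and only if $\tau=T$. Moreover,
\[e^{2\eps(1-T)}\frac{\tan\pi\eps}{\pi\eps}=1+\eps^3E(\eps,\omega,\beta,\gamma),\]
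where $E$ is holomorphic near $Z$ and $E=\Phi(\omega,\beta)$ on $Z$.
\end{proposition}
\begin{proof}
On $Z$ the form $q$ is coercive on $\Hh_0=\{U\in\Hh:U_0=0\}$, since $s_k\ge0$,
$\omega\le1$ and $\int_0^1|U_s|^2ds\ge\frac{\pi^2}4\int_0^1|U|^2ds$. So for
nearby parameters and $\tau$ near $1$ there is a unique $U\in\Hh$ with
$U_0=y(\tau)$ and $q(U,\Hh_0)=0$, and it depends holomorphically on them. A null
vector exists exactly when $q(U,W)=0$, where $W\in\Hh$ is fixed with $W_0=1$. For
$\eps=0$ we find $U=y(\tau)y(1-s)/y(1)$ and $q(U,W)=y(\tau-1)/y(1)$, which has a
simple zero at $\tau=1$. The implicit function theorem gives $T$.

By analyticity it suffices to expand $T$ for real parameters. Then $q$ is
Hermitian and $T$ is real. Take $\tau=T$ and $w=U-v$. Both $q(U,\cdot)$ and
$q(v,\cdot)$ vanish on $\Hh$. Integrating by parts in $s$ and using
$y(t)=t+O(t^3)$ and $h-T=O(\eps)$, we get
\[q(w,w)=q(v,v)=\frac1{2\pi}\int_{-\pi}^{\pi}v(h)v'(h)\,d\theta
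=1+\frac{\pi^2}6\eps-T+O(\eps^3).\]
On the fixed cylinder $w$ is analytic in $\eps$ and vanishes for $\eps=0$, say
$w=\eps w_1+O(\eps^2)$. Writing $q_0$ for the form at $\eps=0$, we obtain
\[T=1+\tfrac{\pi^2}{6}\eps-q_0(w_1,w_1)\eps^2+O(\eps^3).\]
Thus $E$ is holomorphic and equals $2q_0(w_1,w_1)$ for $\eps=0$. We also have
$q_0(w_1,\Hh)=0$, and the value of $w_1$ on $s=1$ is
$\frac{\theta^2}2-\frac{\pi^2}6=\sum_{k\ne0}(-1)^kk^{-2}e^{ik\theta}$. On $Z$ this
forces
\[w_1=cv+\sum_{k\ne0}(-1)^kk^{-2}e^{s_k(s-1)+ik\theta}\]
for some constant $c$. Hence $q_0(w_1,w_1)=\sum_{k\ne0}s_k/k^4$.
\end{proof}

\section{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}
Let $g^{(d)}\in\mathcal B$ be the sequence of $d$-th convergents of~\eqref{eq:g}.
Implied constants in this section are absolute.

\begin{proof}[Proof of the asymptotic formula in Theorem~\ref{thm:2}]
For $0\le\eps\le1$, $(\omega,\beta)\in\mathcal D$ and $1\le\tau\le2$ we have
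$p\le b_k$. By Lemma~\ref{lem:cf}, $g^{(d)}\to g$ uniformly, so $g$ is a
continuous $\mathcal B$-valued function on this compact set. For $\eps=0$ we have
$g_k(2b_k-g_k)=\omega^2$ and $|g_k|\le\omega$, hence $g_k=b_k-s_k$.

By~\eqref{eq:apriori}, the point $(\eps,\omega,\beta,g)$ attached to
$\lambda_{\ell,m}(\Pp_N)$ is therefore within $o(1)$ of the point of $Z$ over
$(\omega,\beta)$, uniformly. Proposition~\ref{prop:layer} and~\eqref{eq:tau} give,
for all $N$ beyond an absolute bound,
\begin{equation}\label{eq:true}
\tau=T(\eps,\omega,\beta,g),\qquad
\lambda_{\ell,m}(\Pp_N)/\lambda=1+\eps^3E(\eps,\omega,\beta,g).
\end{equation}
The claim follows from the continuity of $E$ and the compactness of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1} and of the rest of Theorem~\ref{thm:2}]
We work near the origin, which belongs to $Z$. Fix a small $\delta_0>0$. Let
$\mathcal U_d\subset\CC^3$ be the open set on which
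$|\eps|,|\omega|,|\beta|<\delta_0$ and $|b_k+r\eps|>2|\omega|$ for all $k\ne0$ and
$1\le r\le d$. It contains the origin.

On $\mathcal U_d$, for $|\tau-1|\le1$, Lemma~\ref{lem:cf} gives
$\|g^{(d)}\|\le|p|\le2|\omega|$. Since $T=1+O(\eps)$, the holomorphic map
$\tau\mapsto T(\eps,\omega,\beta,g^{(d)})$ sends $|\tau-1|\le1$ into
$|\tau-1|\le\frac18$. So it contracts $|\tau-1|\le\frac12$ by a factor $\frac14$,
and has a fixed point $\tau_d$ that is holomorphic on $\mathcal U_d$. Let
$E_d(\eps,\omega,\beta)$ be the value of $E(\eps,\omega,\beta,g^{(d)})$ at
$\tau=\tau_d$, and let $E_{-1}=0$. By Cauchy's estimates $T$ and $E$ are Lipschitz
in $\gamma$, and $g^{(d)}$ is Lipschitz in $\tau$, uniformly in $d$.
Lemma~\ref{lem:cf} therefore gives
\begin{equation}\label{eq:Ed}
|E_d-E_{d-1}|\ll\sup_{k\ne0}\prod_{r=1}^d\frac{2|\omega|}{|b_k+r\eps|}
\qquad\text{on }\mathcal U_d.
\end{equation}

In particular $E_d-E_{d-1}$ is divisible by $\omega^d$, so the Taylor series of
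the $E_d$ converge to a formal series $\widehat E(\eps,\omega,\beta)$. It is even
in $\omega$, and the reflection $\theta\mapsto-\theta$ shows that it is even in
$\beta$. Define
\[\sum_{n\ge3}C_n(j^2,\ell^2)\eps^n=\eps^3\widehat E(\eps,j\eps,\ell\eps).\]
Then $C_n$ has total degree at most $(n-3)/2$. Near the origin
$E_d(0,\omega,\beta)$ converges uniformly, and on $\mathcal D$ the limit is $\Phi$.
So $\widehat E(0,\omega,\beta)$ is the Taylor series of $\Phi$. This completes the
proof of Theorem~\ref{thm:2}.

Let $L=A_0j$, with $A_0$ a large absolute constant. Let $\Omega_d$ be the set of
$z\in\CC\cup\{\infty\}$ at distance at least $L$ from $[-d,0]$, and put
\[\Delta_d(z)=z^{-3}(E_d-E_{d-1})(1/z,j/z,\ell/z).\]
For $z\in\Omega_d$ and $k\ne0$, the $d$ numbers $|k|z+\ell\sgn k+r$, $1\le r\le d$,
have modulus at least $L-\ell\ge L/2$. So $\Delta_d$ is holomorphic on $\Omega_d$.
These numbers are spaced by $1$, so the $r$-th smallest modulus is also at least
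$\max(1,\frac{r-1}2)\ge\frac r4$. The product of the moduli is thus at least
$\max(\frac L2,\frac d{11})^d\ge(\frac{L+d}{13})^d$, and \eqref{eq:Ed} becomes
\begin{equation}\label{eq:Delta}
|\Delta_d(z)|\ll|z|^{-3}\Big(\frac{26j}{L+d}\Big)^d\le|z|^{-3}e^{-2d},
\qquad z\in\Omega_d.
\end{equation}

Let $\mu$ be the sum over $d\ge0$ of the complex measures $\Delta_d(z)\,dz/2\pi i$
on the counterclockwise curves $\partial\Omega_d$. Cauchy's formula gives
\begin{equation}\label{eq:mu}
\Lambda(N):=1+\sum_{d\ge0}\Delta_d(N)=1+\int\frac{d\mu(z)}{N-z}\quad(\re N>L),
\qquad C_n=\int z^{n-1}d\mu(z).
\end{equation}
For an integer $N>L$, the number $\tau$ in~\eqref{eq:true} is the fixed point of
the limiting contraction. Hence $\Lambda(N)=\lambda_{\ell,m}(\Pp_N)/\lambda$.

On $\partial\Omega_d$ we have $|z|\le L+d$, and this curve has length at most
$2\pi(L+d)$. Since $(L+d)^{n-3}\le(L+n)^{n-3}e^d$, we get for $n\ge4$
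\[|C_n|\le\int|z|^{n-1}d|\mu|\ll\sum_{d\ge0}(L+d)^{n-3}e^{-2d}\ll(L+n)^{n-3}.\]
If $N\ge2L$, the remainder in~\eqref{eq:uniform} is
$N^{1-n}\int z^{n-1}(N-z)^{-1}d\mu$, and $|N-z|\ge N/2$. This proves
\eqref{eq:uniform} for $n\ge4$ and $N\ge2L$. Theorem~\ref{thm:2} gives the case
$n=3$ for all $N>\ell+j$, because only finitely many $(\ell,m)$ occur for each
$N$. Finally, if $\ell+j<N<2L$, the case $n=3$ and the bounds on the $C_r$ show
that the remainder is $\ll nN^{-3}(2(L+n)/N)^{n-3}$.
\end{proof}

\section{Complex values of $N$}
By~\eqref{eq:Delta}, $\int e^{c|z|}d|\mu|<\infty$ for every $c$. Hence
$B(t)=\int e^{tz}d\mu(z)$ is entire. The next lemma reduces Theorem~\ref{thm:3} to
the analytic continuation of $\Lambda$.

\begin{lemma}\label{lem:sum}
If $\Lambda$ extends holomorphically to $\re N>\sigma$, where $\sigma\ge1$, then
the last two expressions in~\eqref{eq:exact} converge absolutely to $\Lambda(N)$
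for $N>\sigma$. If either converges at some $N_1>0$, then $\Lambda$ extends
holomorphically to $\re N>N_1$.
\end{lemma}
\begin{proof}
We may assume $\sigma\le L$. Fix $\sigma'>\sigma$. The part of $\mu$ in $\re z>0$
lies on $|z|=L$. Its Cauchy transform is holomorphic for $|N|>L$ and vanishes at
infinity. By~\eqref{eq:mu} it also extends to $\re N>\sigma$. It is therefore the
Cauchy transform of a measure on the boundary of
$\{|z|\le L+1,\ \re z\le\sigma'\}$. So we may suppose that $\mu$ is supported in
$\re z\le\sigma'$ and that \eqref{eq:mu} holds for $\re N>\sigma'$. Fubini's theorem
then gives the integral formula.

For the series, write $(z)_n/n!=\prod_{r\le n}(1+w/r)$ with $w=z-1$. The factors
with $r\le|w|$ contribute at most $e^{2|w|}$. For the others use
$|1+w/r|\le\exp(\re w/r+|w|^2/2r^2)$. This gives
$|(z)_n|/n!\le e^{3|w|}(en)^{\sigma'-1}$ for $n\ge1$. Since
$n!/(N)_{n+1}=O_N(n^{-N})$, for $N>\sigma'$ we may integrate Gauss's identity
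$(N-z)^{-1}=\sum_{n\ge0}(z)_n/(N)_{n+1}$ term by term. Here $\int(z)_n\,d\mu=D_n$.

A Laplace integral or factorial series that converges at $N_1>0$ is holomorphic
for $\re N>N_1$ (see~\cite{No}). By the first part it represents $\Lambda-1$ for
$N>L$.
\end{proof}

The Schwarz--Christoffel map $\DD\to\Pp_N$ has derivative $c_N(1-z^N)^{-2/N}$,
where \cite[\S3]{BGMR}
\[c_N^2=\frac{\Gamma(1-1/N)^2\,\Gamma(1+2/N)}{\Gamma(1+1/N)^2\,\Gamma(1-2/N)}.\]
This function of $N$ is holomorphic and nonzero for $|N|>2$. The numbers
$c_N^2\lambda_{\ell,m}(\Pp_N)$ are the eigenvalues $\rho$ of
$-\Delta u=\rho|1-z^N|^{-4/N}u$ in our symmetry class in $H_0^1(\DD)$.

For $N>\ell$ write $u(e^{-t+i\vartheta})=\sum_ku_k(t)e^{i(\ell+kN)\vartheta}$.
Put $\nu_0=\ell$ and $\phi_k=u_k'+\nu_ku_k$. Then
\[u_k(t)=(I_k\phi_k)(t):=\int_0^te^{-\nu_k(t-s)}\phi_k(s)\,ds,\qquad
\|\phi_k\|^2=\|u_k'\|^2+\nu_k^2\|u_k\|^2,\]
with norms in $L^2(0,\infty)$, and $\frac1{2\pi}\int|\nabla u|^2=\sum_k\|\phi_k\|^2$.
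Let $\mathcal X$ be the Hilbert space of the sequences $\phi=(\phi_k)$, subject to
$\phi_{-k}=\phi_k$ if $\ell=0$. With $\alpha_a=(2/N)_a/a!$, define $K(N)$ on
$\mathcal X$ by
\begin{equation}\label{eq:K}
\ang{K(N)\phi,\psi}=\sum_{a,b\ge0}\alpha_a\alpha_b\sum_k\int_0^\infty
e^{-(2+(a+b)N)t}(I_k\phi_k)(I_{k+a-b}\overline{\psi_{k+a-b}})\,dt.
\end{equation}
We use this formula for all complex $N$ with $\re N>\max(2,\ell)$. For real $N$,
\[\ang{K(N)\phi,\phi}=\frac1{2\pi}\iint e^{-2t}|1-e^{-Nt+i\theta}|^{-4/N}
\Big|\sum_ku_k(t)e^{ik\theta}\Big|^2dt\,d\theta\ge0.\]
For integer $N$ the $m$-th largest eigenvalue of $K(N)$ is thus
$1/(c_N^2\lambda_{\ell,m}(\Pp_N))$.

Write $K=K^0+V$, where $K^0$ is the term $a=b=0$. The operator $K^0$ is diagonal in
$k$, and for real $N$ its $k$-th block has the eigenvalues $j_{\nu_k,i}^{-2}$,
$i\ge1$. Let $P$ be the projection onto the block $k=0$, let $Q=1-P$, and put
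$K_\infty=PK^0P$. This operator does not depend on $N$. The Rayleigh quotient of
the disk gives, after rescaling,
\begin{equation}\label{eq:hardy}
\int_0^\infty e^{-ct}|u|^2dt\le\frac{4}{j_{0,1}^2c^2}\|u'\|^2
\le\frac{0.7}{c^2}\|u'\|^2\qquad(u(0)=0,\ c>0).
\end{equation}

\begin{lemma}\label{lem:dom}
If $\re N\ge M>\max(2,\ell)$, the integral kernel of each term $(a,b,k)$ of $K(N)$
is bounded in modulus by the kernel of the same term of $K(M)$, which is
nonnegative. The operator $K(N)$ is compact and holomorphic in $N$, and
$\|K(N)-K_\infty\|\to0$ as $N\to+\infty$.
\end{lemma}
\begin{proof}
The first claim follows from $|2/N|\le2/M$ and $|e^{-Nt}|\le e^{-Mt}$.
By~\eqref{eq:hardy}, the term $(a,b)$ of $K(M)$ has norm at most
$0.7\alpha_a\alpha_b(2+(a+b)M)^{-2}$. Since
$\sum_{a+b=n}\alpha_a\alpha_b=(4/M)_n/n!=O(n^{4/M-1})$ and $M>2$, the series
converges in norm, uniformly for $\re N\ge M$. The same bound gives $\|V\|\to0$.
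The operator $e^{-t}I_k$ has Hilbert--Schmidt norm $\frac12(1+\re\nu_k)^{-1/2}$.
So each term $(a,b)$ is compact and holomorphic, and $\|QK^0Q\|\to0$.
\end{proof}

Call $\sigma\ge\max(2,\ell)$ \emph{admissible} if there is a circle, centered on
the real axis, that surrounds $1/\lambda$, leaves the rest of the spectrum of
$K_\infty$ outside, and avoids the spectrum of $K(N)$ for all $\re N>\sigma$.

\begin{proposition}\label{prop:adm}
If $\sigma$ is admissible, then $\Lambda$ extends holomorphically to $\re N>\sigma$,
and the reciprocal of $\rho(N)=\lambda c_N^2\Lambda(N)$ is the only eigenvalue of
$K(N)$ inside the circle. Identity \eqref{eq:exact} holds for all integers $N>\sigma$.
\end{proposition}
\begin{proof}
The Riesz projection of the circle is holomorphic in $N$, and it has rank one
because $K(N)\to K_\infty$. So the circle contains a single simple eigenvalue,
which is a bounded holomorphic function of $N$ and is nonzero. It equals
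$1/\rho(N)$ for large integers $N$, since $\rho(N)\to\lambda$. Bounded holomorphic
functions on a right half-plane that agree at all large integers coincide, by the
Blaschke condition. This gives the extension.

For real $N>\sigma$ no eigenvalue of the self-adjoint operator $K(N)$ crosses the
circle. Hence $1/\rho(N)$ remains the $m$-th largest one, and
$\Lambda(N)=\lambda_{\ell,m}(\Pp_N)/\lambda$ for integers $N>\sigma$. Now apply
Lemma~\ref{lem:sum}.
\end{proof}

Domination allows us to test admissibility at one real point. Put
\[S(N,\rho)=\rho PVP+\rho^2PVQ(1-\rho QKQ)^{-1}QVP.\]

\begin{lemma}\label{lem:test}
Let $M>\max(2,\ell)$, $0<\eta\le1/j$ and $R=(1+\eta)\lambda$. If $R\|QK(M)Q\|<1$ and
$\|S(M,R)\|<\eta$, then some $\sigma<M$ is admissible, with the circle
$\{1/\rho:|\rho-\lambda|=\eta\lambda\}$.
\end{lemma}
\begin{proof}
By continuity the hypotheses hold with some $\sigma<M$ in place of $M$. Let
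$\re N>\sigma$ and $|\rho-\lambda|=\eta\lambda$. Lemma~\ref{lem:dom}, applied to the
Neumann series, shows that $1-\rho QK(N)Q$ is invertible and $\|S(N,\rho)\|<\eta$.

The function $\sqrt xJ_\ell(x)$ solves $f''+(1+(\frac14-\ell^2)x^{-2})f=0$, so by
Sturm comparison the positive zeros of $J_\ell$ are more than $3$ apart. For
$\lambda'=j_{\ell,i}^2\ne\lambda$ this gives
$|\lambda'-\lambda|/(\lambda'+\lambda)\ge3/(j+3)\ge\eta$. Hence $1/\lambda'$ lies
outside the circle and $|1-\rho/\lambda'|\ge\eta$. Therefore
$\|(1-\rho K_\infty)^{-1}\|\le1/\eta$. The Schur complement $1-\rho K_\infty-S(N,\rho)$
is then invertible, and so is $1-\rho K(N)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:3}}
\begin{proof}[Proof of part (i)]
Let $M=\lfloor\ell+j\rfloor+1$. We show that some $\sigma<M$ is admissible.

\emph{The first eigenvalue.} Here $M=3$. By Lam\'e's description of the spectrum of
the equilateral triangle~\cite{Mc}, its fully symmetric eigenvalues are the lowest
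one multiplied by $a^2+3ab+3b^2$, once for each pair $a\ge1$, $b\ge0$. We have
$c_3^2\lambda_1(\Pp_3)=4\pi c_3^2/\sqrt3=5.6218\ldots$. The pairs $(a,b)$ fill a
half-open sector of angle $\pi/6$ in the hexagonal lattice, whose Epstein zeta
function is $6\zeta(s)L(s,\chi_{-3})$. Therefore
\[\sum_{a\ge1,\,b\ge0}(a^2+3ab+3b^2)^{-2}
=\tfrac12\zeta(2)L(2,\chi_{-3})+\tfrac49\zeta(4)=1.1236\ldots\]
Also $\sum_ij_{0,i}^{-4}=1/32$ \cite[\S15.51]{Wa}. In the coordinates
$\phi_0,\sqrt2\phi_1,\sqrt2\phi_2,\dots$ the kernels of $K_\infty$ and
$K(3)-K_\infty$ are nonnegative. So the Hilbert--Schmidt norms satisfy
\[\|K(3)-K_\infty\|_{\rm HS}^2\le\|K(3)\|_{\rm HS}^2-\|K_\infty\|_{\rm HS}^2
<\frac{1.124}{5.62^2}-\frac1{32}<0.066^2.\]
By continuity and Lemma~\ref{lem:dom}, $\|K(N)-K_\infty\|<0.07$ on a half-plane
$\re N>\sigma$ with $\sigma<3$. As $j_{0,1}^{-2}-j_{0,2}^{-2}>0.14$, the circle of
radius $0.07$ about $1/\lambda$ has the required properties.

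\emph{The other eigenvalues.} Now $M\ge5$ and $j>3.8$. We apply Lemma~\ref{lem:test}
with $\eta=1/j$ and $R=j(j+1)$. All operators are taken at $N=M$. Put
\[\kappa=\frac{0.7R}{M(M+2)^2},\qquad
w_k=\kappa M\sum_{\substack{a-b=k\\a+b>0}}\frac{49\,\alpha_a\alpha_b}{(5(a+b)+2)^2},
\qquad x_k(\phi)=\|u_k'\|\le\|\phi_k\|.\]
Since $\frac{M+2}{nM+2}\le\frac7{5n+2}$ for $n\ge1$, inequality \eqref{eq:hardy} gives
\begin{equation}\label{eq:w}
R|\ang{V\phi,\psi}|\le\sum_{k,k'}w_{k'-k}\,x_k(\phi)x_{k'}(\psi).
\end{equation}
We have $(4/M)_n/n!\le4/M$ for $n\ge1$, $\alpha_1=2/M\le0.4$, and
$\alpha_a\le1.4/M$ for $a\ge2$. By convexity,
\[\sum_{n\ge2}\frac{49}{(5n+2)^2}\le\frac{49}{47.5},\qquad
\sum_{b\ge1}\frac{49}{(5k+10b+2)^2}\le\frac{4.9}{5k+7}\quad(k\ge0).\]
It follows that $\sum_kw_k\le8.2\kappa$, $w_0\le2.8\kappa/M$, $w_{\pm1}\le2.23\kappa$, and
\[w_{\pm k}\le\Big(\frac{68.6}{(5k+2)^2}+\frac{2.744}{5k+7}\Big)\kappa
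\le\frac{1.3\kappa}k\qquad(k\ge2).\]
In particular $\sum_{k\ne0}w_k^2\le12.2\kappa^2$.

If $M\le8$, then $(\ell,m)$ is $(1,1)$, $(0,2)$ or $(2,1)$, with $M=5,6,8$ and
$j<3.84,\,5.53,\,5.14$ respectively. If $M\ge9$, we use $j<M$ and
$\kappa\le0.7(M+1)/(M+2)^2$. This gives
\begin{equation}\label{eq:kappa}
\kappa\le0.066,\ \ j\kappa^2\le0.025\quad(M\le8);\qquad
\kappa\le0.058,\ \ j\kappa^2\le0.031\quad(M\ge9).
\end{equation}

For $k\ne0$ we have $\nu_k>j$, so $Re^{-2t}-\nu_k^2\le je^{-2(j+1)t}$ by Bernoulli's
inequality. Since $0.7j/(2j+2)^2<0.03$, the bounds \eqref{eq:hardy}
and~\eqref{eq:w} yield
\[\ang{(1-RK)\phi,\phi}\ge(0.97-8.2\kappa)\sum_kx_k(\phi)^2,\qquad\phi\in Q\mathcal X.\]
The constant is positive and $QKQ$ is compact and nonnegative, so $R\|QKQ\|<1$.
For a positive invertible operator $G$ one has
$\ang{G^{-1}\psi,\psi}=\sup_\phi|\ang{\psi,\phi}|^2/\ang{G\phi,\phi}$. Applying this
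to $G=1-RQKQ$ and using \eqref{eq:w} and~\eqref{eq:kappa}, we conclude that
\[j\|S(M,R)\|\le2.8\kappa+\frac{12.2\,j\kappa^2}{0.97-8.2\kappa}<0.93.\qedhere\]
\end{proof}

\begin{proof}[Proof of part (ii)]
Fix $0<\delta<\frac14$ and let $j\to\infty$. All estimates are uniform in $\ell$,
with constants depending on $\delta$. Take real $s,x$ with $|s|\le\delta$ and
$|x-j|\le2\delta$, and set
\[N=N_*+s\asymp j,\qquad H=1-x^2K^0(N),\qquad U=x^2V(N).\]
Let $e_0,e_-,e_+$ be real unit eigenvectors of $K^0$ in the blocks $k=0,-1,1$, with
eigenvalues $j^{-2}$, $j_{N-\ell,1}^{-2}$, $j_{N+\ell,1}^{-2}$. For $\ell=0$ the
blocks $\pm1$ merge. In that case $e_-$ is the even combination and $e_+$ is omitted.

\emph{The operator $H$.} The zeros $j_{\nu,i}$ increase with $\nu$, and
$j_{\nu,i}=\nu+a_i\nu^{1/3}+O(\nu^{-1/3})$ for $i=1,2$, with $a_2>a_1$
\cite[\S10.21]{DLMF}. Hence $j_{N-\ell,1}=j+s+o(1)$, and
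\begin{equation}\label{eq:H}
He_0=\tfrac2j\big(j-x+o(1)\big)e_0,\qquad He_-=\tfrac2j\big(j+s-x+o(1)\big)e_-.
\end{equation}
The other eigenvalues of $H$ in the block $k=0$ are $\gg j^{-1}$ in modulus. The
eigenvalue at $e_+$ is positive and $\gg j^{-1}$, because
$j_{N+\ell,1}\ge j+s+2+o(1)$ for $\ell\ge1$. All remaining eigenvalues are positive
and $\gg j^{-2/3}$.

\emph{The operator $U$.} We claim that for $e,e'\in\{e_0,e_-,e_+\}$
\begin{equation}\label{eq:U}
\begin{gathered}
\|U\|\ll j^{-1},\qquad\|PUP\|\ll j^{-2},\qquad\|Ue\|\ll j^{-3/2},\\
|\ang{Ue,e'}|\ll j^{-2},\qquad|\ang{Ue_0,e_-}|\gg j^{-2}.
\end{gathered}
\end{equation}
The first two bounds follow from \eqref{eq:hardy} and $\alpha_a\le2/N$ for $a\ge1$.

Let $u(t)=cJ_\nu(Xe^{-t})$, where $J_\nu(X)=0$ and $\|u'\|^2+\nu^2\|u\|^2=1$. As in
\cite[\S2.2]{DLX}, consider $u'^2+(X^2e^{-2t}-\nu^2)u^2$. Its derivative is
$-2X^2e^{-2t}u^2$, so it decreases from $2$ to $0$. Thus $|u'(0)|=\sqrt2$, and
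$|u'|\le\sqrt2$ as long as $Xe^{-t}\ge\nu$. After that point $|u|$ decreases. Hence
$|u(t)|\le\sqrt2\,t$. Every unit vector of $\mathcal X$ satisfies
$\sum_k|u_k(t)|^2\le t$. Inserting these bounds into~\eqref{eq:K} gives the third
and fourth estimates.

For the last one, let $u_0,u_-$ be the functions $u$ belonging to $e_0,e_-$, with
$u'(0)=\sqrt2$, and put $\xi=\sqrt{j^2-\ell^2}/N\le2$. Their differential equations
give
\[Nu_0(t/N)=\sqrt2\,\frac{\sin\xi t}{\xi}+o(1),\qquad Nu_-(t/N)=\sqrt2\,t+o(1),\]
locally uniformly in $t$. The terms of~\eqref{eq:K} with $a,b\ge1$ contribute
$O(N^{-5})$ to $\ang{Ve_0,e_-}$. Up to a factor $\sqrt2$ when $\ell=0$, the rest is,
by dominated convergence,
\[\frac2N\int_0^\infty e^{-(N+2)t}u_0u_-\,dt
=\frac1{N^4}\Big(\frac8{(1+\xi^2)^2}+o(1)\Big).\]
This proves~\eqref{eq:U}.

\emph{Convergence.} Take $s=\delta$, $\eta=j^{-5/4}$ and $x^2=R=(1+\eta)\lambda$, so
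that $x=j+o(1)$. Then $H$ is positive on $Q\mathcal X$. The operator $G=H^{-1/2}Q$ is
$O(j^{1/2})$ on $e_\pm$ and $O(j^{1/3})$ on their orthogonal complement.
By~\eqref{eq:U}, $\|UG\|\ll j^{-2/3}$ and $\|GUG\|\ll j^{-1/6}$. So $Q(H-U)Q$ is
positive on $Q\mathcal X$, which means $R\|QKQ\|<1$. Moreover
\[S(N,R)=PUP+PUG(1-GUG)^{-1}GUP\]
has norm $O(j^{-4/3})$, which is less than $\eta$. Lemma~\ref{lem:test} and
Proposition~\ref{prop:adm} prove \eqref{eq:exact} for integers $N\ge N_*+\delta$.
They also show that
\begin{equation}\label{eq:right}
F(N):=\lambda/\rho(N)-1=O(j^{-5/4}),\qquad\re N\ge N_*+\delta.
\end{equation}

\emph{The avoided crossing.} Return to general $s$ and $x$. Let $\Pi$ be the
projection onto $\{e_0,e_-\}^\perp$, and now put $G=|H|^{-1/2}\Pi$. Then
$\|G\|\ll j^{1/2}$, and $\|UGQ\|\ll j^{-2/3}$ as before. From~\eqref{eq:U} we get
\[\|GUG\|\ll j^{-1/6},\qquad\|GUe_-\|\ll j^{-1},\qquad\|GUe_0\|\ll j^{-7/6}.\]
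For the last bound, note that the components of $Ue_0$ in the block $k=0$ and along
$e_+$ are $O(j^{-2})$. It follows that $\Pi(H-U)\Pi$ is invertible on
$\Pi\mathcal X$. The Schur complement of $H-U=1-x^2K$ on the span of $e_0,e_-$ has
the entries
\[\ang{(H-U)e,e'}-\ang{(\sgn H-GUG)^{-1}GUe,GUe'},\]
where the inverse is taken on $\Pi\mathcal X$. These entries are real and continuous
in $(s,x)$. Off the diagonal the last term is $O(j^{-13/6})$, so it cannot cancel
$\ang{Ue_0,e_-}$. By~\eqref{eq:H} the matrix is
\begin{equation}\label{eq:matrix}
\frac2j\begin{pmatrix}j-x+o(1)&b\\b&j+s-x+o(1)\end{pmatrix},
\qquad0\ne b=O(j^{-1}).
\end{equation}
If $x^{-2}$ is an eigenvalue of $K(N)$, its determinant vanishes. Then the two
diagonal entries are nonzero and have the same sign, and $|x-j|\le\delta+o(1)$.

\emph{Divergence.} Suppose that $\Lambda$ extends holomorphically to
$\re N>N_*-30\delta$. By the analytic Fredholm theorem, $1-\rho(N)K(N)$ is
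noninvertible on this whole half-plane. So $\rho(N)\ne0$ there, and
$|F(N)|\le1+\lambda\|K(N)\|\ll j^2$. We apply the three lines theorem on
$N_*-29\delta\le\re N\le N_*+\delta$. With~\eqref{eq:right} it gives
\begin{equation}\label{eq:three}
|F(N_*-\delta)|\ll(j^2)^{1/15}(j^{-5/4})^{14/15}=j^{-31/30}.
\end{equation}

On the other hand, $\rho(N)>0$ for real $N$. Follow $x=\rho(N_*+s)^{1/2}$ as $s$
decreases from $\delta$ to $-\delta$. Initially $x=j+o(1)$ by~\eqref{eq:right}, so
the second diagonal entry of~\eqref{eq:matrix} is positive. By the previous step,
$|x-j|$ never reaches $2\delta$ and this entry never vanishes. At $s=-\delta$ we
therefore have $x<j-\delta+o(1)$. Thus $F(N_*-\delta)\ge\delta/j$, which
contradicts~\eqref{eq:three} for large $j$.

By Lemma~\ref{lem:sum}, the series and the integral in~\eqref{eq:exact} diverge for
$0<N\le N_*-30\delta$. Since $\delta$ was arbitrary, the proof is complete.
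\end{proof}

\begin{thebibliography}{99}
\bibitem{BW} C.~M.~Bender, T.~T.~Wu, \emph{Anharmonic oscillator}, Phys. Rev.
\textbf{184}, pp.~1231--1260 (1969).

\bibitem{BGMR} D.~Berghaus, B.~Georgiev, H.~Monien, D.~Radchenko, \emph{On Dirichlet
eigenvalues of regular polygons}, J. Math. Anal. Appl., article 128460 (2024),
arXiv:2103.01057.

\bibitem{BJMR} D.~Berghaus, R.~S.~Jones, H.~Monien, D.~Radchenko, \emph{Computation of
Laplacian eigenvalues of two-dimensional shapes with dihedral symmetry},
arXiv:2210.13229.

\bibitem{Bo} M.~Boady, \emph{Applications of symbolic computation to the calculus of
moving surfaces}, PhD thesis, Drexel University, 2015.

\bibitem{DGP} J.~Dahne, J.~G\'omez-Serrano, J.~Pech-Alberich, \emph{Monotonicity of the
first Dirichlet eigenvalue of regular polygons}, arXiv:2601.16285.

\bibitem{DLX} K.~Deng, S.~Luo, B.~Xie, \emph{The regular polygon maximizes
$\lambda_2/\lambda_1$ among polygons}, arXiv:2612.44966.

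\bibitem{GS} P.~Grinfeld, G.~Strang, \emph{Laplace eigenvalues on regular polygons: A
series in $1/N$}, J. Math. Anal. Appl. \textbf{385}, pp.~135--149 (2012).

\bibitem{Jo} R.~S.~Jones, \emph{The fundamental Laplacian eigenvalue of the regular
polygon with Dirichlet boundary conditions}, arXiv:1712.06082.

\bibitem{Mc} B.~J.~McCartin, \emph{Eigenstructure of the equilateral triangle, Part I:
The Dirichlet problem}, SIAM Review \textbf{45}, pp.~267--287 (2003).

\bibitem{Mo} L.~Molinari, \emph{On the ground state of regular polygonal billiards},
J. Phys. A \textbf{30}, pp.~6517--6524 (1997).

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\texttt{https://dlmf.nist.gov}.

\bibitem{No} N.~E.~N\"orlund, \emph{Le\c{c}ons sur les s\'eries d'interpolation},
Gauthier-Villars, Paris, 1926.

\bibitem{Ra} Lord Rayleigh, \emph{The Theory of Sound}, Vol.~1, 2nd ed., Macmillan,
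London, 1894.

\bibitem{Wa} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.,
Cambridge University Press, 1944.
\end{thebibliography}
\end{document}
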